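\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\hs}{\hat\sigma}
\newcommand{\pa}{\partial}
\newcommand{\nx}{\nabla_\xi}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\df}{\mathfrak d}
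\newcommand{\tE}{\tilde E}

\title[Optimal rate from VPNS to EPNS]{Charged particles in an incompressible flow: the optimal rate of the hydrodynamic limit, for ill-prepared data and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider the limit of strong local alignment that leads from the Vlasov--Poisson--Navier--Stokes system to the Euler--Poisson--Navier--Stokes system. In the isothermal case we prove that the relative entropy of every weak entropy solution is bounded by a constant multiple of its initial value plus $\e^2$. This gives the rate $\e$ in $L^1$, and we prove a matching lower bound. The constant does not depend on time. We then remove the assumption of well-prepared data: for Lipschitz data with Gaussian decay, the $L^1$ error is $O(\e+e^{-2t/\e})$. In the pressureless case we obtain the rate $\e$ for smooth data that need not be monokinetic, for solutions selected by vanishing noise. The proofs use a renormalized Chapman--Enskog corrector and a relative entropy in which the initial layer is completed to a Maxwellian.
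\end{abstract}

\maketitle

\section{Introduction}

We study a cloud of charged particles carried by an incompressible viscous fluid, in the regime where the particles relax quickly to their local mean velocity. The unknowns are the particle distribution $f^\e(t,x,\xi)$ and the fluid velocity $v^\e(t,x)$. Here $x$ lies in the torus $\T^d$ of unit volume, $\xi\in\R^d$, and $d\ge2$. They solve the Vlasov--Poisson--Navier--Stokes (VPNS) system
\begin{equation}\label{VPNS}
\begin{aligned}
&\pa_tf^\e+\xi\cdot\nabla_xf^\e+\nx\cdot\big((v^\e-\xi+E^\e)f^\e\big)=\frac1\e\nx\cdot\big(\sigma\nx f^\e+(\xi-u^\e)f^\e\big),\\
&E^\e=-\nabla U^\e,\qquad -\Delta U^\e=\rho^\e-1,\\
&\pa_tv^\e+(v^\e\cdot\nabla)v^\e+\nabla p^\e-\Delta v^\e=\rho^\e(u^\e-v^\e),\qquad\nabla\cdot v^\e=0,
\end{aligned}
\end{equation}
where $\sigma\ge0$, $\rho^\e=\int f^\e d\xi$ and $\rho^\e u^\e=\int\xi f^\e d\xi$. Set
\[
G_\theta(w):=(2\pi\theta)^{-d/2}e^{-|w|^2/(2\theta)},\qquad M^\theta_{\rho,u}:=\rho\,G_\theta(\xi-u).
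\]
As $\e\to0$, one expects $f^\e$ to approach $M^\sigma_{\rho,u}$ if $\sigma>0$ and $\rho\otimes\delta_u$ if $\sigma=0$, where $(\rho,u,v)$ solves the isothermal or pressureless Euler--Poisson--Navier--Stokes (EPNS) system
\begin{equation}\label{EPNS}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \pa_tu+(u\cdot\nabla)u+\sigma\nabla\log\rho=v-u+E,\\
&E=-\nabla U,\qquad-\Delta U=\rho-1,\\
&\pa_tv+(v\cdot\nabla)v+\nabla p-\Delta v=\rho(u-v),\qquad\nabla\cdot v=0.
\end{aligned}
\end{equation}

Choi and Jung \cite{CJ} justified this limit for weak solutions with well-prepared data. On an interval $[0,T]$ they bounded the macroscopic modulated energy by $C_T\sqrt\e$ and, for $\sigma>0$, the growth of the kinetic relative entropy by $C_T\e^{1/4}$. Their proof follows the relative entropy method of \cite{BV,KMT,CCK,CCJ}; see \cite{KV,FK} for pressureless limits. The bound $\sqrt\e$ also appears in the extension to a compressible fluid by Su and Yao \cite{SY}. The best rate that we know for weak solutions with this relaxation operator is due to Shvydkoy and Tan \cite{ST}. For a flocking model without fluid or electric field, they show that the relative entropy stays below $C_T\e$ if it is $O(\e)$ initially, so that the $L^1$ error is $O(\sqrt\e)$. These results concern data close to local equilibrium and bounded time intervals.

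The Chapman--Enskog expansion predicts an $L^1$ error of order $\e$, hence a relative entropy of order $\e^2$. Estimates of this accuracy are usually proved for classical solutions, as in Caflisch's work on the Boltzmann equation \cite{Caf}. See \cite{LW} for classical solutions of a kinetic-fluid system in a different scaling, with ill-prepared data. For weak solutions of the Boltzmann equation, Saint-Raymond \cite{SR} treated the initial layer by relative entropy, assuming an additional control on the tails of the solution.

We prove that the predicted rate holds for the weak solutions of \cite{CJ}, that it holds uniformly in time, and that the data need not be well prepared. We first fix the notions of solution. Throughout, $T\in(0,\infty]$, and $\iint$ denotes integration over $\T^d\times\R^d$.

\begin{definition}\label{weak}
A pair $(f^\e,v^\e)$ is a weak entropy solution of \eqref{VPNS} on $[0,T)$ if the following holds on each compact subinterval.
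\begin{itemize}
\item[(i)] $f^\e\ge0$ is bounded and has unit mass, $|\xi|^2f^\e\in L^\infty_tL^1$, $v^\e\in L^\infty_tL^2\cap L^2_tH^1$, and $E^\e\in L^\infty_tL^2$.
\item[(ii)] The system and the initial condition $(f_0^\e,v_0^\e)$ hold in the sense of distributions.
\item[(iii)] With $\mathscr E:=\frac12\iint|\xi|^2f^\e+\frac12\|v^\e\|_{L^2}^2+\frac12\|E^\e\|_{L^2}^2$, for a.e.\ $t$,
\begin{multline*}
\mathscr E(t)+\sigma\iint f^\e\log f^\e+\int_0^t\Big(\iint\frac{|\sigma\nx f^\e+(\xi-u^\e)f^\e|^2}{\e f^\e}+\iint|v^\e-\xi|^2f^\e+\|\nabla v^\e\|_{L^2}^2\Big)dt'\\
\le\mathscr E(0)+\sigma\iint f_0^\e\log f_0^\e+\sigma dt<\infty.
\end{multline*}
\item[(iv)] $\rho^\e\in L^2_tL^{2d/(d+1)}$.
\end{itemize}
\end{definition}

Conditions (i)--(iii) are taken from \cite[Definition 1.1]{CJ}. For $d=2,3$, condition (iv) is automatic, because (i) gives $\rho^\e\in L^\infty_tL^{(d+2)/d}$. In these dimensions, solutions exist for every $f_0^\e\in L^1\cap L^\infty$ and divergence-free $v_0^\e\in L^2$ of finite energy and entropy \cite[Theorem A.1]{CJ}. For $d\ge4$, (iv) is an added assumption, which makes the force $\rho^\e E^\e$ integrable. The norms in (i) and (iv) do not enter our constants.

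\begin{definition}\label{strong}
Let $s>d/2+1$. A strong solution of \eqref{EPNS} on $[0,T)$ is a solution with $\int\rho\,dx=1$, $(\log\rho,u,v)\in C([0,T);H^s)$, $v\in L^2_{\rm loc}([0,T);H^{s+1})$, and
\[
\Lambda:=\sup_{0\le t<T}\|(\log\rho,u,v)(t)\|_{H^s}<\infty.
\]
\end{definition}

On a compact interval, the strong solutions of \cite{CJ} with $\inf\rho_0>0$ are of this kind. For small data they exist with $T=\infty$ \cite[Theorems 1.2 and 1.3]{CJ}. We assume no smallness below.

Let $h(z):=z\log z-z+1$ and $H(f|M):=\iint M\,h(f/M)$. We measure the error by
\begin{align*}
\mF^\e&:=\tfrac12\|v^\e-v\|_{L^2}^2+\tfrac12\|E^\e-E\|_{L^2}^2,&
\mE^\e_\sigma&:=\int\Big(\tfrac12\rho^\e|u^\e-u|^2+\sigma\rho\,h(\rho^\e/\rho)\Big)dx+\mF^\e,\\
\mH^\e&:=\sigma H(f^\e|M^\sigma_{\rho,u})+\mF^\e,&
\mK^\e&:=\tfrac12\iint|\xi-u|^2f^\e+\mF^\e.
\end{align*}
Recall that $\mE_\sigma^\e\le\mH^\e$ and $\|f^\e-M^\sigma_{\rho,u}\|_{L^1}^2\le2\mH^\e/\sigma$. We also put $\Psi_N(r):=|r|\log(1+|r|/N)$.

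\begin{theorem}[Isothermal pressure case]\label{T1}
Let $\sigma>0$. Let $(\rho,u,v)$ be a strong solution and $(f^\e,v^\e)$ any weak entropy solution on $[0,T)$. There are $\e_0,C>0$, depending only on $d,s,\sigma,\Lambda$ (and on $A,\alpha$ in {\rm(ii)}), such that the following holds for $\e\le\e_0$ and a.e.\ $t\in[0,T)$.
\begin{itemize}
\item[(i)] We have
\[
\mH^\e(t)\le C\big(\mH^\e(0)+\e^2\big).
\]
\item[(ii)] Write $f_0^\e=M_0+k_0(x,\xi-u_0(x))+r_0$, where $M_0:=M^\sigma_{\rho_0,u_0}$ and $k_0(x,w)$ satisfies
\[
\int k_0\,dw=0,\quad\int wk_0\,dw=0,\quad|k_0|\le Ae^{-\alpha|w|^2},\quad|\nabla_{x,w}k_0|\le Be^{-\alpha|w|^2}
\]
with $\alpha>0$ and $1\le B\le1/\e$. Set $D_0:=\iint\Psi_{M_0}(r_0)+\mF^\e(0)$. Then
\[
\mE_\sigma^\e(t)\le C(D_0+B^2\e^2),\qquad\mH^\e(t)\le C\big(D_0+B^2\e^2+e^{-4t/\e}\big).
\]
\end{itemize}
\end{theorem}

The constants $A$ and $1/\alpha$ may be arbitrarily large. For data independent of $\e$, we obtain the following.

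\begin{corollary}\label{C1}
In the setting of Theorem \ref{T1}, let $(f_0^\e,v_0^\e)=(f_0,v_0)$, where $0\le f_0\le Ae^{-\alpha|\xi|^2}$ has density $\rho_0$ and momentum $\rho_0u_0$. Then $\mE^\e_\sigma\to0$ in $L^\infty(0,T)$, and $\mH^\e\to0$ in $L^\infty(t_1,T)$ for each $t_1>0$. If moreover $|\nabla_{x,\xi}f_0|\le Ae^{-\alpha|\xi|^2}$, then for small $\e$ and a.e.\ $t\in[0,T)$,
\[
\mE^\e_\sigma(t)\le C\e^2,\qquad\|f^\e(t)-M^\sigma_{\rho,u}(t)\|_{L^1}\le C\big(\e+e^{-2t/\e}\big).
\]
\end{corollary}

The rate $\e$ cannot be improved, for any limit solution. Let $S:=\frac12(\nabla u+\nabla u^{\mathsf T})$, and let
\[
\Pi^\e:=\int(\xi-u^\e)\otimes(\xi-u^\e)f^\e d\xi-\sigma\rho^\e\Id .
\]

\begin{theorem}[Optimality]\label{T2}
Let $\sigma>0$ and $0<t_1<t_2<T$. Consider a family of weak entropy solutions with $\mH^\e(0)=O(\e^2)$, or with data as in the last part of Corollary \ref{C1}. Then
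\begin{equation}\label{newton}
\Pi^\e=-\e\sigma\rho(S+\Id)+O(\e^{3/2})\quad\text{in }L^1((t_1,t_2)\times\T^d),
\end{equation}
and
\[
\liminf_{\e\to0}\frac1\e\int_{t_1}^{t_2}\|f^\e-M^\sigma_{\rho,u}\|_{L^1}\,dt>0.
\]
Moreover, $\liminf\e^{-1}\int_{t_1}^{t_2}(\mE^\e_\sigma)^{1/2}dt>0$ unless $\nabla\cdot(\rho(S+\Id))\equiv0$ on $(t_1,t_2)\times\T^d$.
\end{theorem}

\begin{theorem}[Pressureless case]\label{T3}
Let $(\rho,u,v)$ be a strong solution of \eqref{EPNS} with $\sigma=0$ on $[0,T)$. The estimates below hold for a.e.\ $t\in[0,T)$, with constants independent of $T$.
\begin{itemize}
\item[(i)] Every weak entropy solution with $\sigma=0$ satisfies $\mK^\e(t)\le C\mK^\e(0)$, where $C=C(d,s,\Lambda)$.
\item[(ii)] Suppose that $(\rho,u,v)$ is $C^\infty$ on $[0,t_0]\times\T^d$ for some $t_0>0$. Let $0\le f_0\in C_c^\infty(\T^d\times\R^d)$ have density $\rho_0$ and momentum $\rho_0u_0$. There are $n,\e_0,C>0$ such that, for $\e\le\e_0$, every weak entropy solution of \eqref{VPNS} with data $(f_0,v_0)$ and noise $0<\sigma\le\e^n$ satisfies
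\[
\mE^\e_0(t)\le C\big(\e^2+\sigma t/\e\big),\qquad\mK^\e(t)\le C\big(\e^2+e^{-2t/\e}+\sigma t/\e\big).
\]
These bounds hold with $\sigma=0$ for every weak limit of such solutions as $\sigma\to0$ with $\e$ fixed.
\end{itemize}
\end{theorem}

\begin{remark}
The quantity $(\mK^\e)^{1/2}$ controls $\|\rho^\e-\rho\|_{H^{-1}}$ and the bounded Lipschitz distance from $f^\e$ to $\rho\otimes\delta_u$. Apart from the uniformity in time, Theorem \ref{T3}(i) is a standard modulated energy estimate. The rate in (ii) is in general optimal; see Remark \ref{sharp0}.
\end{remark}

\begin{remark}
Two cases are not covered. We do not treat ill-prepared data with nothing more than finite energy and entropy, since our comparison function must lie below a Gaussian. For $\sigma=0$ and data that are not monokinetic, we do not treat all weak entropy solutions, since our chain rule needs a positive noise, however small.
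\end{remark}

We now describe the proofs. The main error term in the relative entropy balance is $\int\nabla u:\Pi^\e dx$. Estimating it by the dissipation gives $O(\e)$ and no better, because both terms really are of order $\e$. They cancel to leading order, and a corrector is needed to see this. Correctors in relative entropy arguments are classical \cite{EMY,SR}. The usual one, linear in $f^\e$, would here require third moments of $f^\e$ and a bound for $\int\rho^\e|E^\e-E|^2dx$, and neither is available. We use instead a bounded function of the ratio of $f^\e$ to the Maxwellian, in the spirit of the renormalized moments of \cite{GSR}. This also allows us to work with $H^s$ limit solutions.

In the initial layer, $f^\e$ is close to a profile $g$ that is not Maxwellian and may vanish. The entropy relative to $g$ does not combine with the electric energy. We therefore choose a Maxwellian $N\ge g$ and use $H(f^\e+N-g\,|\,N)$. For $\sigma>0$, we let $N$ decrease towards the local equilibrium, at a pace that makes the growth rate of this functional integrable across the layer. As in \cite{CJ}, the drag term is controlled through the Coulomb energy and the viscosity.

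We write $\|\cdot\|$ for the norm of $L^2(\T^d)$ and $\jw:=(1+|w|^2)^{1/2}$. The letters $C,c$ denote positive constants independent of $\e$ and $t$. Time derivatives refer to absolutely continuous representatives, whose value at $t=0$ is given by the initial data.

Section \ref{S2} derives the modulated energy identity on which all proofs rest. Section \ref{S3} proves Theorems \ref{T1}(i) and \ref{T2}. Section \ref{S4} treats the initial layer and the pressureless case. The appendices contain the proofs of the chain rule and of the decay of strong solutions.

\section{Modulated energy estimates}\label{S2}

From now on $f=f^\e$, and
\begin{gather*}
w:=\xi-u,\quad a:=u^\e-u,\quad b:=v^\e-v,\quad\tilde\rho:=\rho^\e-\rho,\quad\tE:=E^\e-E,\\
F:=v-u+E,\quad K:=b-a+\tE,\quad\he:=\frac\e{1+\e},\quad\hs:=\frac\sigma{1+\e}.
\end{gather*}
We move the friction into the relaxation operator. The kinetic equation becomes
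\begin{equation}\label{kin}
\mD f+K\cdot\nx f=\frac1\he\nx\cdot(fJ),\qquad\mD:=\pa_t+\xi\cdot\nabla_x+F\cdot\nx,\qquad fJ:=\hs\nx f+(w-a)f.
\end{equation}
Note that $\int fJ\,d\xi=0$. For a smooth function $\theta(t)>0$, system \eqref{EPNS} gives $\mD w=\sigma\nabla\log\rho-(w\cdot\nabla)u$ and
\begin{equation}\label{DM}
\mD\log M^\theta_{\rho,u}=S:\Big(\frac{w\otimes w}\theta-\Id\Big)+\Big(1-\frac\sigma\theta\Big)w\cdot\nabla\log\rho+\frac{\dot\theta}{2\theta}\Big(\frac{|w|^2}\theta-d\Big).
\end{equation}

\subsection{Preliminary lemmas}
The first lemma is responsible for the uniformity in time. Exponential decay for \eqref{EPNS} was obtained in \cite{CJ2}. We prove the form that we need in Appendix \ref{AB}.

\begin{lemma}\label{decay}
There are $C,c_*>0$, depending only on $d,s,\sigma,\Lambda$, such that with $\omega(t):=e^{-c_*t}$,
\[
\|\nabla(\log\rho,u,v)\|_{L^\infty}+\|u-v\|_{L^\infty}+\|\nabla^2u\|+\|\pa_t\nabla u\|\le C\omega.
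\]
\end{lemma}

The next lemma is applied at a fixed $(t,x)$. We use the elementary facts
\[
c\Psi_N(r)\le Nh(1+r/N)\le C\Psi_N(r)\quad(r\ge-N),\qquad\Psi_N(r_1+r_2)\le C\big(\Psi_N(r_1)+\Psi_N(r_2)\big).
\]

\begin{lemma}\label{mom}
Let $N=mG_\theta(w)$ with $m\le C_0$, and let $g$ satisfy
\[
-C_0N\le g\le N,\qquad\int g\,d\xi=\rho\ge1/C_0,\qquad\int wg\,d\xi=0.
\]
Put $r:=f-g$ and $\eta:=\int Nh(1+r/N)\,d\xi$. Then, for $R\ge0$ and with $C=C(d,C_0)$,
\begin{gather}
\int_{|w|^2\ge R\theta}\Big(1+\frac{|w|^2}\theta\Big)|r|\,d\xi\le C\big(e^{-R/16}\sqrt\eta+\eta\big),\label{mom1}\\
\theta^{-1}\rho^\e|a|^2+\rho\,h(\rho^\e/\rho)\le C\eta.\label{mom2}
\end{gather}
In particular, $\eta\ge c$ if $\rho^\e\le\rho/2$.
\end{lemma}

\begin{proof}
Let $N_1:=Ne^{|w|^2/(4\theta)}$. Where $|r|\ge N_1$, we have $(1+|w|^2/\theta)|r|\le C\Psi_N(r)$. Elsewhere $r^2/N_1\le2\Psi_N(r)$. The Cauchy--Schwarz inequality on this second set gives \eqref{mom1}.

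Jensen's inequality gives $m\,h(1+\tilde\rho/m)\le\eta$, and hence $\rho\,h(\rho^\e/\rho)\le C\eta$. If $\eta$ is below a small constant, then $\rho^\e\ge\rho/2$ and $\rho^\e|a|=|\int wr\,d\xi|\le C\sqrt{\theta\eta}$. Otherwise $\rho^\e|a|^2\le\int|w|^2f\,d\xi\le C\theta(1+\eta)\le C\theta\eta$.
\end{proof}

We need to differentiate nonlinear functions of $f$. A prime denotes the derivative in $r$, and $\mD\Phi$ is computed at fixed $r$. We call $\Phi_1(t,x,\xi,r)$, $r\ge0$, \emph{admissible} if it is a finite combination, with smooth coefficients depending on $t$, of functions of the following types.
\begin{itemize}
\item[(A1)] Functions compactly supported in $\xi$ and smooth in $r$. Locally uniformly in $r$, we require that $\Phi_1,\Phi_1',\Phi_1'',\nx\Phi_1,\nx\Phi_1'$ be bounded and that $\nabla_{t,x}\Phi_1$ be dominated by an integrable function.
\item[(A2)] $(r+\nu)\log(r+\nu)$, where either $\nu=0$ or $\nu(t,x,\xi)$ lies between two Gaussians in $\xi$. In the second case we require that $\nx\nu$ be bounded and that $|\nx\nu|^2/\nu$ and $\langle\xi\rangle^3\nabla_{t,x}\nu$ be integrable.
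\item[(A3)] $\varphi(t,x)r$ with $\varphi$ Lipschitz, or a function independent of $r$ that is integrable together with $\langle\xi\rangle$ times its first derivatives.
\end{itemize}

\begin{lemma}\label{chain}
Let $\sigma>0$ and let $\Phi_1$ be admissible. Then every weak entropy solution satisfies
\[
\frac d{dt}\iint\Phi_1(f)=\iint(\mD\Phi_1)(f)+\int\Big(\int f\big(K-J/\he\big)\cdot\nx[\Phi_1'(f)]\,d\xi\Big)dx.
\]
\end{lemma}

Chain rules of this kind go back to Degond \cite{Deg}; see also \cite{Shv} for alignment models. The proof is in Appendix \ref{AA}.

\subsection{The modulated energy identity}
Lemma \ref{chain} gives
\[
\frac d{dt}\iint f\log f=-\frac\sigma\e\iint\frac{|\nx f|^2}f+\frac d\he.
\]
We subtract $\sigma$ times this identity from Definition \ref{weak}(iii). Since $\iint fJ\cdot w=\iint|\xi-u^\e|^2f-\hs d$, we find
\begin{equation}\label{defect}
\df(t):=\mathscr E(0)-\mathscr E(t)-\int_0^t\Big(\frac1\he\iint fJ\cdot w+\int\rho^\e|u^\e-v^\e|^2dx+\|\nabla v^\e\|^2\Big)dt'\ge0
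\end{equation}
for a.e.\ $t$. For $\sigma=0$, this is Definition \ref{weak}(iii) itself. The defect $\df$ does not depend on $(\rho,u,v)$. We carry it in every functional, which lets us restart estimates at positive times.

\begin{proposition}\label{master}
Let $\Phi=\frac12|w|^2r+\Phi_1$, where $\Phi_1$ is admissible if $\sigma>0$ and $\Phi_1=0$ if $\sigma=0$. Then
\begin{equation}\label{id}
\begin{aligned}
\frac d{dt}\Big(\iint\Phi(f)+\mF^\e+\df\Big)={}&\iint(\mD\Phi)(f)-\frac1\he\iint fJ\cdot\nx[\Phi'(f)]\\
&+\int K\cdot\Big(\int f\,\nx[\Phi'(f)]\,d\xi-\rho^\e a\Big)dx+\mathcal Q,
\end{aligned}
\end{equation}
where $\mathcal Q\le-\frac12\|\nabla b\|^2+C\omega\mF^\e$.
\end{proposition}

\begin{proof}
By Lemma \ref{chain} we may take $\Phi_1=0$. Then the first term in the second line of \eqref{id} vanishes.

Put $q:=2d/(d+1)$. By Definition \ref{weak}(iv), $E^\e\in L^2_tW^{1,q}\subset L^2_tL^{q'}$, where $q'$ is the conjugate exponent. Thus $\rho^\e E^\e$ is integrable, and the balance laws for $\rho^\e$ and $\rho^\e u^\e$ hold. Testing these and the fluid equation with the strong solution gives
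\begin{align*}
\frac d{dt}\iint\big(\tfrac12|u|^2-\xi\cdot u\big)f&=\iint fw\cdot\mD w-\int\rho^\e\big(a\cdot F+u\cdot(v^\e-u^\e+E^\e)\big)dx,\\
\frac d{dt}\int\big(\tfrac12|v|^2-v^\e\cdot v\big)dx&=\|\nabla v^\e\|^2-\|\nabla b\|^2-\int\big(\nabla v:b\otimes b+\rho^\e(u^\e-v^\e)\cdot v+\rho(u-v)\cdot b\big)dx,\\
\frac d{dt}\int\big(\tfrac12|E|^2-E^\e\cdot E\big)dx&=\int\big(\rho^\e u^\e\cdot E+\rho u\cdot\tE\big)dx.
\end{align*}
Adding the derivative of $\mathscr E+\df$ from \eqref{defect}, we obtain \eqref{id} with
\[
\mathcal Q=-\|\nabla b\|^2-\int\rho^\e|a-b|^2dx+\int\big(\tilde\rho\,b\cdot(u-v)-\tilde\rho\,u\cdot\tE-\nabla v:b\otimes b\big)dx.
\]
Since $\tE$ is a gradient with divergence $\tilde\rho$, we have $\tilde\rho\tE=\nabla\cdot(\tE\otimes\tE-\frac12|\tE|^2\Id)$. This follows by mollification in $L^q\times L^{q'}$. Hence, for a scalar function $\varphi_1$ and a vector field $\varphi_2$,
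\begin{equation}\label{coul}
\Big|\int\tilde\rho\,\varphi_1\,dx\Big|\le\|\tE\|\,\|\nabla\varphi_1\|,\qquad\Big|\int\tilde\rho\,\tE\cdot\varphi_2\,dx\Big|\le C\|\nabla\varphi_2\|_{L^\infty}\|\tE\|^2.
\end{equation}
Take $\varphi_1=b\cdot(u-v)$ and $\varphi_2=u$. Lemma \ref{decay} and Young's inequality give the bound on $\mathcal Q$.
\end{proof}

\begin{remark}\label{resid}
The identity \eqref{id} does not use the equation for $u$, since $\mD w$ is left unevaluated. It therefore holds for any smooth $(\rho,u,v)$ with $\int\rho\,dx=1$ and $\nabla\cdot v=0$. Suppose that the continuity and Navier--Stokes equations hold with errors $R_1$ and $R_2$. Then $\mathcal Q$ gains the term $-\int(\tE\cdot\nabla\Delta^{-1}R_1+b\cdot R_2)\,dx$, and
\[
\mathcal Q\le C\mF^\e+C\big(\|R_1\|^2+\|R_2\|^2\big),
\]
where $C$ depends only on $\|(u,v)\|_{W^{1,\infty}}$.
\end{remark}

\section{The optimal rate in the isothermal case}\label{S3}

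Let $\sigma>0$. We compare $f$ with the Maxwellian at temperature $\hs$, which is the equilibrium of \eqref{kin}. Set
\[
M:=M^{\hs}_{\rho,u},\qquad z:=f/M,\qquad H:=H(f|M),\qquad\hat\mH:=\hs H+\mF^\e+\df.
\]
Then $J=\hs\nx\log z-a$. Lemma \ref{mom} with $g=N=M$ gives
\begin{equation}\label{momM}
\iint\jw^2|f-M|\le C(\sqrt H+H),\qquad\int\rho^\e|a|^2dx\le CH,
\end{equation}
and the same holds with $M^\sigma_{\rho,u}$ in place of $M$. We also have $|\log(M/M^\sigma_{\rho,u})|\le C\e\jw^2$, and the relative entropies of these two Maxwellians are $O(\e^2)$. Therefore
\begin{equation}\label{equiv}
c\,(\mH^\e+\df+\e^2)\le\hat\mH+\e^2\le C(\mH^\e+\df+\e^2).
\end{equation}

\subsection{A renormalized corrector}
Fix a smooth cutoff $\chi$ with $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Define
\[
\psi_0:=\tfrac12S:(w\otimes w-\hs\Id),\qquad\psi:=\chi(\e^{1/4}w)\psi_0,\qquad\beta(z):=\frac{4z}{1+z}.
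\]
Thus $\beta(1)=2$, $\beta'(1)=1$, and
\begin{equation}\label{psi}
|\psi|\le C\omega\min\{\jw^2,\e^{-1/2}\},\qquad|\nx\psi|\le C\omega\jw,\qquad|\beta(z)-2|^2+|z\beta'(z)-1|^2\le Ch(z).
\end{equation}
The corrector and the corrected flux are
\[
\mathcal C:=\he\iint\psi M\,(\beta(z)-2),\qquad\tilde J:=J+\he V,\qquad V:=\tfrac12\big(Sw+\beta'(z)\nx\psi\big).
\]

\begin{proposition}\label{P3}
For small $\e$ and $0\le t_0\le t<T$,
\[
\hat\mH(t)+\int_{t_0}^t\Big(\frac1\e\iint f|\tilde J|^2+\|\nabla b\|^2\Big)dt'\le C\big(\hat\mH(t_0)+\e^2\big).
\]
\end{proposition}

\begin{proof}
We apply Proposition \ref{master} to $\Phi=\hs Mh(r/M)+\he\psi M(\beta(r/M)-2)$. By \eqref{DM} and the definition of $J$,
\begin{equation}\label{DlogM}
\mD\log M=\frac2\hs\psi_0-\e\,w\cdot\nabla\log\rho,\qquad2\int f\psi_0\,d\xi=\int fJ\cdot Sw\,d\xi+\rho^\e a\cdot Sa.
\end{equation}
We also have
\[
\nx[\Phi'(f)]=J+a+\he\,\nx(\psi\beta'(z)),\qquad\nx(\psi\beta'(z))=\beta'\nx\psi+\hs^{-1}\psi z\beta''\,(J+a).
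\]
Completing the square by $-\he^{-1}|J|^2-2J\cdot V=-\he^{-1}|\tilde J|^2+\he|V|^2$, we obtain
\[
\frac d{dt}(\hat\mH+\mathcal C)+\frac1\he\iint f|\tilde J|^2=\mathcal Q+\sum_{i=1}^5\mI_i,
\]
where
\begin{align*}
\mI_1&:=\he\iint M\big(z|V|^2-\psi z\beta'\,\mD\log M\big),&\mI_2&:=\he\iint(\beta-2)\,\mD(\psi M),\\
\mI_3&:=-\hs^{-1}\iint f\psi z\beta''\,J\cdot(J+a),&\mI_4&:=\he\int K\cdot\Big(\int f\,\nx(\psi\beta')\,d\xi\Big)dx,\\
\mI_5&:=\int\rho^\e\big(\e\hs\,a\cdot\nabla\log\rho-a\cdot Sa\big)dx.
\end{align*}

\noindent$\diamond$ (Estimate of $\mI_1$): The function $z\mapsto z|V|^2$ is Lipschitz with constant $C\omega\jw^2$. By \eqref{momM} and \eqref{psi}, replacing $z$ by $1$ in $\mI_1$ costs at most $C\omega\e(\sqrt H+H)$. Replacing $\psi$ by $\psi_0$ then costs at most $C\omega\e^2$, because the cutoff acts only on $|w|\ge\e^{-1/4}$. What remains is zero, since
\[
\int M|Sw|^2d\xi=\hs\rho|S|^2=\frac2\hs\int M\psi_0^2\,d\xi,\qquad\int M\psi_0\,w\,d\xi=0.
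\]
This is the cancellation of the terms of order $\e$. Hence $|\mI_1|\le C\omega(H+\e^2)$.

\medskip\noindent$\diamond$ (Estimate of $\mI_2$): We have $|\mD(\psi M)|\le C(\omega+|\nabla^2u|+|\pa_t\nabla u|)\jw^4M$. The Cauchy--Schwarz inequality, \eqref{psi} and Lemma \ref{decay} give $|\mI_2|\le C\omega\e\sqrt H$.

\medskip\noindent$\diamond$ (Estimate of $\mI_3$): Let $m:=|\psi z\beta''|/\hs$. Since $z\beta''$ and $z^2\beta''$ are bounded, we have $m\le C\omega\e^{-1/2}$ and $fm\le C\omega\jw^2M$. Young's inequality gives
\[
m|J|(|J|+|a|)\le2m|\tilde J|^2+2\he^2m|V|^2+\Big(\frac{|\tilde J|^2}{4\he}+\he m^2|a|^2\Big)+\Big(\omega|a|^2+\frac{\he^2m^2|V|^2}\omega\Big).
\]
For small $\e$, we have $2m\le1/(4\he)$. Using $|V|\le C\omega\jw$ and \eqref{momM}, we get
\[
|\mI_3|\le\frac1{2\he}\iint f|\tilde J|^2+C\omega(H+\e^2).
\]

\noindent$\diamond$ (Estimate of $\mI_4$): Two integrations by parts give
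\[
\int f\,\nx(\psi\beta')\,d\xi=\int\big(\beta\,\nx(\psi M)-\psi z\beta'\,\nx M\big)d\xi.
\]
Since $\beta+z\beta'\le C\min\{1,\sqrt z\}$, this is bounded by $C\omega\min\{1,\sqrt{\rho^\e}\}$. Therefore
\[
|\mI_4|\le C\omega\e\int\big(|b|+|\tE|+\sqrt{\rho^\e}\,|a|\big)dx\le C\omega\e\,\hat\mH^{1/2}.
\]

\noindent$\diamond$ (Estimate of $\mI_5$): By \eqref{momM}, $|\mI_5|\le C\omega(H+\e\sqrt H)$.

\medskip
Finally, $|\mathcal C|\le C\e\sqrt H$. For a large constant $C_0$, the function $Y:=\hat\mH+\mathcal C+C_0\e^2$ is therefore comparable to $\hat\mH+\e^2$. We have shown that
\[
\dot Y+\frac1{2\he}\iint f|\tilde J|^2+\frac12\|\nabla b\|^2\le C\omega Y.
\]
Since $\omega\in L^1(0,\infty)$, Gr\"onwall's lemma concludes the proof.
\end{proof}

Theorem \ref{T1}(i) follows from Proposition \ref{P3} with $t_0=0$ and \eqref{equiv}.

\subsection{Proof of Theorem \ref{T2}}
Under either hypothesis, $\hat\mH(t_1)\le C\e^2$ for small $\e$. For ill-prepared data this is shown in Section \ref{S42}. By Proposition \ref{P3},
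\[
\sup_{(t_1,t_2)}\hat\mH\le C\e^2,\qquad\int_{t_1}^{t_2}\iint f|\tilde J|^2dt\le C\e^3,\qquad\int_{t_1}^{t_2}\|\nabla b\|^2dt\le C\e^2.
\]
An integration by parts gives
\[
\Pi^\e=\int f\tilde J\otimes w\,d\xi-\he\int fV\otimes w\,d\xi-\e\hs\rho^\e\Id.
\]
The first term is $O(\e^{3/2})$ in $L^1_{t,x}$, by the Cauchy--Schwarz inequality. The map $z\mapsto zV$ is Lipschitz with constant $C\jw$. So \eqref{momM} gives $\int fV\otimes w\,d\xi=\hs\rho S+O(\e)$ in $L^1_x$. This proves \eqref{newton}.

Next, we have
\[
\operatorname{tr}\Pi^\e=\int(|w|^2-d\sigma)(f-M^\sigma_{\rho,u})\,d\xi-\rho^\e|a|^2.
\]
We divide by $\rho$, integrate, and use \eqref{newton} and $\int\operatorname{tr}S\,dx=0$. This yields
\[
\int_{t_1}^{t_2}\iint\jw^2|f-M^\sigma_{\rho,u}|\,dt\ge c\,\e-C\e^{3/2}.
\]
By \eqref{mom1}, the region $|w|^2\ge R\sigma$ contributes at most $C(e^{-R/16}\e+\e^2)$. Fixing $R$ large gives the lower bound in $L^1$.

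Finally, the two momentum equations give
\[
-\nabla\cdot\Pi^\e=\pa_t(\rho^\e u^\e-\rho u)+\nabla\cdot(\rho^\e u^\e\otimes u^\e-\rho u\otimes u)+\sigma\nabla\tilde\rho-\tilde\rho F+\rho^\e a-(\rho+\tilde\rho)(b+\tE).
\]
Test this with a smooth field supported in $(t_1,t_2)\times\T^d$. By \eqref{coul}, the right-hand side contributes at most $C\int_{t_1}^{t_2}(\mE_\sigma^\e)^{1/2}dt+C\e^2$. If this is $o(\e)$ along a sequence, then \eqref{newton} forces $\nabla\cdot(\rho(S+\Id))=0$. \qed

\section{The initial layer}\label{S4}

\subsection{Completion to a Maxwellian}
In this section $\tau:=t/\he$, and
\[
L\varphi:=\nx\cdot(\hs\nx\varphi+w\varphi),\qquad\mL:=\mD-L/\he.
\]
Let $N=\lambda(t)M^{\theta(t)}_{\rho,u}$, where $\lambda,\theta>0$ are smooth and bounded and $\dot\theta\le0$. Let $g$ satisfy $|g|\le N$, $\int g\,d\xi=\rho$ and $\int wg\,d\xi=0$. Assume that $\nu:=N-g$ is positive and as in (A2). We define
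\begin{gather*}
\mu:=f+\nu,\qquad\ell:=\log(\mu/N),\qquad q:=e^\ell-1-\ell\ge0,\\
\eta:=\int Nh(\mu/N)\,d\xi,\qquad\mG:=\theta\int\eta\,dx+\mF^\e+\df.
\end{gather*}
Since $\mu-N=f-g$, Lemma \ref{mom} applies to $\eta$. If $\ell\ge-m$ with $m\ge0$, then
\begin{equation}\label{lq}
\ell^2\le C(1+m)^2h(e^\ell),\qquad q\le C(1+m)h(e^\ell).
\end{equation}

\begin{lemma}\label{layer}
Let $\sigma>0$ and $\Gamma:=\theta\int\big(fa\cdot\nx\ell-\hs\mu|\nx\ell|^2\big)d\xi$. Then
\begin{equation}\label{flux}
\theta\int f\,\nx\ell\,d\xi=\rho^\e a+\theta\int\ell\,\nx\nu\,d\xi,
\end{equation}
and
\[
\dot\mG\le\frac1\e\int\Gamma\,dx+\theta\iint\big(\ell\,(b+\tE)\cdot\nx\nu-\ell\,\mL g-q\,\mL N\big)+C\mG+\mathcal Q.
\]
\end{lemma}

\begin{proof}
We have $\theta\mu\nx\ell=\theta\nx\mu+w\mu$ and $\int w\mu\,d\xi=\rho^\e a$. This gives \eqref{flux}.

We apply Proposition \ref{master} to $\Phi=\theta Nh((r+\nu)/N)$. Then $\Phi'(f)=\theta\ell$ and
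\[
(\mD\Phi)(f)=\dot\theta Nh(\mu/N)-\theta q\,\mD N-\theta\ell\,\mD g.
\]
Write $\mathcal J\varphi:=\hs\nx\varphi+w\varphi$, so that $fJ=\mathcal Jf-af$. We have $\mathcal J(f-g)=\hs\mu\nx\ell+(e^\ell-1)\mathcal JN$ and $(e^\ell-1)\nx\ell=\nx q$. Hence
\[
-\int\big(fJ\cdot\nx\ell+\ell\,Lg\big)d\xi=\int\big(fa\cdot\nx\ell-\hs\mu|\nx\ell|^2+q\,LN\big)d\xi.
\]
By \eqref{flux}, the integrand containing $K$ in \eqref{id} equals
\[
\theta(b+\tE)\cdot\int\ell\,\nx\nu\,d\xi-\theta a\cdot\int f\,\nx\ell\,d\xi+\rho^\e|a|^2.
\]
We conclude by using $\dot\theta\le0$, $1/\he-1=1/\e$, and \eqref{mom2}.
\end{proof}

\subsection{Isothermal pressure case: proof of Theorem \ref{T1}(ii)}\label{S42}
We keep the notation $M$, $\psi_0$, $\hat\mH$ of Section \ref{S3}. We work on $0\le\tau\le\tau_*:=\frac12\log(1/\e)$, where $\e\le e^{-2\tau}$.

\medskip\noindent$\bullet$ (Step A: The profile and its completion) Let $\varsigma:=\hs(1-e^{-2\tau})$ and
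\[
k(\tau,x,w):=\int G_\varsigma(w-e^{-\tau}y)\,k_0(x,y)\,dy.
\]
Then $\pa_\tau k=Lk$, and $k$ has zero mass and momentum. Integrating by parts in $y$ to estimate $\nabla_wk$, we find $c_0>0$ such that, for each $\tau_0$,
\begin{equation}\label{k1}
|k|+B^{-1}|\nabla_{x,w}k|\le C_{\tau_0}e^{-c_0|w|^2}\qquad(\tau\le\tau_0).
\end{equation}
For $\tau\ge1$, we expand $G_\varsigma(w-e^{-\tau}y)$ and its gradient in $y$. The terms of order zero and one integrate to zero against $k_0$ and $\nabla_xk_0$. For the remainder we use
\[
|\nabla^jG_\varsigma(w-y')|\le C(\jw+|y'|)^jG_\varsigma(w)e^{|w||y'|/\varsigma},\qquad e^{-\tau}|w||y|/\varsigma\le\tfrac\alpha2|y|^2+Ce^{-2\tau}|w|^2,
\]
with $j=2,3$. This gives
\begin{equation}\label{k2}
|k|+B^{-1}|\nabla_{x,w}k|\le Ce^{-2\tau}\jw^3e^{Ce^{-2\tau}|w|^2}M\qquad(\tau\ge1).
\end{equation}
Define $g:=M+\kappa$, where $\kappa:=k(\tau,x,\xi-u)-\he\psi_0M/\hs$. Since $L(\psi_0M)=-2\psi_0M$, \eqref{DlogM} yields
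\begin{equation}\label{Lg}
\mL g=\xi\cdot\nabla_xk+\mD w\cdot\nabla_wk-\e M\,w\cdot\nabla\log\rho-\frac\he\hs\mD(\psi_0M).
\end{equation}
For a constant $\delta_0\ge1$ to be chosen, put
\[
\delta:=\delta_0e^{-\tau/4},\qquad\bar\delta:=\frac\delta{1+\delta}\ge\tfrac12e^{-\tau/4},\qquad\theta:=(1+\delta)\hs,\qquad\lambda:=(1+\delta)^{1+d/2}.
\]
Then
\[
N=(1+\delta)Me^{\bar\delta|w|^2/(2\hs)},\qquad N-M\ge\bar\delta N,\qquad\jw^je^{\bar\delta|w|^2/(4\hs)}M\le C\bar\delta^{-j/2}N.
\]

We fix the constants in the following order. First we take $\tau_0$ so large that, for $\tau\ge\tau_0$ and every $\delta_0\ge1$, the right-hand side of \eqref{k2} is at most $\bar\delta N/4$ and also at most $Ce^{-2\tau}M^{3/4}$. This is possible because $e^{-2\tau}\bar\delta^{-5/2}\to0$. Next we take $\delta_0$ so large that the right-hand side of \eqref{k1} is at most $\bar\delta N/4$ for $\tau\le\tau_0$. Finally, $\bar\delta^2\ge\frac14\e^{1/4}$, so $|\he\psi_0M/\hs|\le C\e N/\bar\delta\le\bar\delta N/4$ for small $\e$.

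It follows that $|g|\le N$ and $\nu\ge\bar\delta N/2$. In particular, $\ell\ge-C(1+\tau)$. Moreover, \eqref{k1}--\eqref{Lg} give
\begin{equation}\label{gb}
\int\jw^2\nu\,d\xi\le C\delta,\qquad\int\frac{|\nx\nu|^2}Nd\xi\le C(1+Be^{-2\tau})^2,\qquad\iint\frac{|\mL g|^2}N\le CB^2e^{-4\tau}.
\end{equation}
The function $\nu$ is as in (A2), because $\pa_\tau k$ is bounded by $CB(1+\tau^{-1/2})$ times a Gaussian.

\medskip\noindent$\bullet$ (Step B: The singular term) We claim that
\begin{equation}\label{Gam}
\Gamma\le C\sqrt\delta\,\eta.
\end{equation}
With $P:=\theta\nx\ell$, we have $\Gamma=\int\big(fa\cdot P-\mu|P|^2/(1+\delta)\big)d\xi$. For a Lipschitz function $\zeta(w)\in[0,1]$,
\[
\int\zeta\mu\,a\cdot P\,d\xi=\int\mu\,(\zeta\,a\cdot w-\theta\,a\cdot\nabla\zeta)\,d\xi.
\]
We add and subtract this quantity and apply Young's inequality. Since $(f+\zeta\mu)^2/\mu\le2(1+\zeta)f+\zeta\nu$, we get
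\begin{equation}\label{zeta}
\Gamma\le\frac{1+\delta}4|a|^2\int\big(2(1+\zeta)f+\zeta\nu\big)d\xi-\int(f+\nu)(\zeta\,a\cdot w-\theta\,a\cdot\nabla\zeta)\,d\xi.
\end{equation}

If $\sqrt\delta\ge\rho/2$, take $\zeta=0$. Then $\Gamma\le C\rho^\e|a|^2$, and \eqref{Gam} follows from \eqref{mom2}.

If $\rho^\e\ge\sqrt\delta$, take $\zeta=1$. By \eqref{gb}, $\Gamma\le\delta\rho^\e|a|^2+C\delta|a|^2\le C\sqrt\delta\,\rho^\e|a|^2$, and \eqref{Gam} follows again.

The remaining case is $\rho^\e<\sqrt\delta<\rho/2$, where $\eta\ge c$. We may assume $a\neq0$. Take $\zeta=0$ for $|w|\le|a|/4$ and $\zeta=1$ for $|w|\ge|a|/2$, with $|\nabla\zeta|\le4/|a|$. Then
\[
\int f\zeta\,a\cdot w\,d\xi\ge\rho^\e|a|^2-\frac{|a|^2}2\int(1-\zeta)f\,d\xi=\frac{|a|^2}2\int(1+\zeta)f\,d\xi.
\]
Hence the terms containing $f$ in \eqref{zeta} add up to at most $\delta\rho^\e|a|^2+4\theta\rho^\e$. The terms containing $\nu$ are supported where $|a|\le4|w|$, so they are at most $C\int\jw^2\nu\,d\xi\le C\delta$. Thus $\Gamma\le C\delta\eta+C\sqrt\delta\le C\sqrt\delta\,\eta$, which proves \eqref{Gam}.

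\medskip\noindent$\bullet$ (Step C: Gr\"onwall's lemma) We have $\pa_\tau\theta/\theta=-\bar\delta/4$ and $LN=\bar\delta(d-|w|^2/\theta)N$. By \eqref{DM},
\[
\frac{\mL N}N\ge\frac{\bar\delta}\he\Big(\frac{7|w|^2}{8\theta}-C\Big)-C\jw^2\ge-\frac{C\bar\delta}\e
\]
for small $\e$, since $\bar\delta/\he\ge\frac12\e^{-7/8}$. We insert this, \eqref{lq}, \eqref{gb} and \eqref{Gam} into Lemma \ref{layer}:
\[
\dot\mG\le C\Big(\frac{\sqrt\delta+(1+\tau)\bar\delta}\e+(1+\tau)(1+Be^{-2\tau})\Big)\mG+CB(1+\tau)e^{-2\tau}\sqrt\mG.
\]
Since $B\le1/\e$ and $1\le e^{-2\tau}/\e$, the coefficient of $\mG$ is at most $Ce^{-\tau/8}/\e$. Its integral in $t$ is bounded.

At $t=0$, we have $N\ge M_0$ and $f_0^\e-g=r_0+(M_0-M)+\he\psi_0M/\hs$. Hence $\mG(0)\le C(D_0+\e^2)$. We conclude that
\begin{equation}\label{Gb}
\mG\le C(D_0+B^2\e^2)\qquad(\tau\le\tau_*).
\end{equation}
By \eqref{mom2}, $\mE^\e_\sigma$ obeys the same bound on this interval.

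\medskip\noindent$\bullet$ (Step D: Leaving the layer) Let $r:=f-g$. Where $|w|^2\le1/\bar\delta$, we have $N\le CM$, and so $\Psi_M(r)\le C\Psi_N(r)$. Elsewhere we use
\[
\Psi_M(r)\le\Psi_N(r)+|r|\log(N/M)\le\Psi_N(r)+C\jw^2|r|
\]
and \eqref{mom1}. This gives $\int\Psi_M(r)\,d\xi\le C(\eta+e^{-c/\bar\delta})\le C(\eta+e^{-4\tau})$.

Step A also gives $\iint\Psi_M(\kappa)\le Ce^{-4\tau}$. For $\tau\le\tau_0$ this follows from \eqref{k1}, and for $\tau\ge\tau_0$ from $\Psi_M(\kappa)\le\kappa^2/M$. Since $f-M=r+\kappa$,
\[
\hat\mH\le C(\mG+e^{-4\tau})\qquad(\tau\le\tau_*).
\]
At $\tau=\tau_*$, we have $e^{-4\tau}=\e^2$. By \eqref{Gb} and Proposition \ref{P3} with $t_0=\he\tau_*$, it follows that $\hat\mH(t)\le C(D_0+B^2\e^2)$ for all $t\ge\he\tau_*$. Since $\tau\ge t/\e$, \eqref{equiv} completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Let $k_0(x,w):=f_0(x,u_0(x)+w)-\rho_0(x)G_\sigma(w)$. It has zero mass and momentum and Gaussian decay. If $\nabla_{x,\xi}f_0$ has Gaussian decay, Theorem \ref{T1}(ii) applies with $D_0=0$ and fixed $B$.

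In general, we mollify $k_0$ in $(x,w)$ at scale $1/j$. This preserves the vanishing moments, and it preserves the Gaussian bound uniformly in $j$. The corresponding $D_0=D_0^{(j)}$ tends to zero by dominated convergence. The constant $C$ in Theorem \ref{T1}(ii) does not depend on $B$. We let $\e\to0$ and then $j\to\infty$.
\end{proof}

\subsection{Pressureless case: proof of Theorem \ref{T3}}
Here $(\rho,u,v)$ solves the pressureless system, and $\sigma\ge0$ denotes only the noise in \eqref{VPNS}. By Remark \ref{resid}, Proposition \ref{master} applies with $\Phi_1=0$ and $\mD w=-(w\cdot\nabla)u$. Since $\iint fJ\cdot w\ge-\hs d$,
\begin{equation}\label{cold}
\frac d{dt}(\mK^\e+\df)\le C\omega\mK^\e+\sigma d/\e.
\end{equation}
This proves (i).

For (ii), we work on $0\le\tau\le\log(1/\e)$. There $\gamma:=e^{-\tau}\ge\e$ and $t\le\sqrt\e$. The profile no longer approaches a Maxwellian, and the stability estimate loses a power of $\e$. We make up for this with an approximate solution of high order.

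\medskip\noindent$\bullet$ (Step A: An approximate solution) The unknown is $X=(\phi,\bar u,\bar v)$, where $\phi=\phi(t,x,W)$. Put
\[
\bar\rho:=\int\phi\,dW,\qquad Z:=\bar\rho^{-1}\nabla_x\cdot\int W\otimes W\phi\,dW,
\]
and let $\bar E$ be the electric field of $\bar\rho$. With $\mathbb P$ the Leray projection, consider the system
\begin{equation}\label{resc}
\begin{aligned}
\pa_t\phi&=-(\bar u+\gamma W)\cdot\nabla_x\phi-\big(\gamma Z-(W\cdot\nabla)\bar u\big)\cdot\nabla_W\phi,\\
\pa_t\bar u&=-(\bar u\cdot\nabla)\bar u+\bar v-\bar u+\bar E-\gamma^2Z,\\
\pa_t\bar v&=\mathbb P\big(-(\bar v\cdot\nabla)\bar v+\Delta\bar v+\bar\rho(\bar u-\bar v)\big).
\end{aligned}
\end{equation}
We write it as $\pa_tX=\mathcal N(\gamma,X)$, with data $X^0:=(f_0(x,u_0+W),u_0,v_0)$. We do not solve it, but use the Picard iterates $X^{j+1}:=X^0+\int_0^t\mathcal N(\gamma,X^j)\,dt'$.

If $\int W\phi\,dW=0$, then the right-hand side of the first equation has mass $-\nabla\cdot(\bar\rho\bar u)$ and zero first moment in $W$. Thus every iterate satisfies $\int W\phi\,dW=0$, $\int\bar\rho\,dx=1$ and $\nabla\cdot\bar v=0$, and $\phi$ is supported in a fixed ball in $W$.

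For large $m$, the map $\mathcal N(\gamma,\cdot)$ is locally Lipschitz from $H^{m+2}$ to $H^m$ while $\bar\rho$ stays positive, uniformly in $\gamma\in[0,1]$. By induction, for small $t$ and in every Sobolev norm,
\begin{equation}\label{picard}
X^n-X^0=O(t),\qquad\pa_tX^n-\mathcal N(\gamma,X^n)=O(t^n),\qquad(\bar\rho^n,\bar u^n,\bar v^n)-(\rho,u,v)=O(\e+t^{n+1}).
\end{equation}
For the last bound, note that the equations for $(\bar\rho,\bar u,\bar v)$ differ from the pressureless EPNS system only by the term $\gamma^2Z$, and that $\int_0^t\gamma^2dt'\le\e$.

The constants in \eqref{picard} depend on $n$. However, for $\e\le\e_0(n)$, the $C^3$ norms of $X^n$ and the lower bound of $\bar\rho^n$ are controlled independently of $n$. In the next step, $C$ does not depend on $n$, $C_n$ may, and $n\ge10$.

\medskip\noindent$\bullet$ (Step B: Stability) In this step, $w,a,b,\tE,\mD,\mF^\e$ refer to $(\bar\rho,\bar u,\bar v)$, the components of $X^n$. This is allowed by Remark \ref{resid}. Set
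\[
W:=w/\gamma,\qquad g:=\gamma^{-d}\phi(t,x,W),\qquad\theta:=\gamma^2,\qquad N:=\lambda M^\theta_{\bar\rho,\bar u},
\]
where the constant $\lambda$ is so large that $|g|\le N/2$. Then $\mG(0)=0$ and $\ell\ge-\log2$. We compute
\begin{align*}
\mD w&=\gamma^2Z-\gamma(W\cdot\nabla)\bar u+O(t^n),\\
\gamma^d\mL g&=\pa_t\phi+(\bar u+\gamma W)\cdot\nabla_x\phi+\gamma^{-1}\mD w\cdot\nabla_W\phi-\frac\sigma{\e\theta}\Delta_W\phi,\\
\frac{\mL N}N&=\mD\log\bar\rho-\gamma^{-1}W\cdot\mD w-\frac\sigma{\e\theta}(|W|^2-d).
\end{align*}
By \eqref{picard} and $\sigma\le\e^n$,
\[
|\mL g|\le C_n\e^{n/2-3}N,\qquad|\mL N|\le C\langle W\rangle^2N,\qquad|\nx\nu|\le C\gamma^{-1}\langle W\rangle N.
\]

We have $qN\le C\min\{Nh(\mu/N),|f-g|\}$. Splitting at $|W|^2=1/\e$ and using \eqref{mom1}, we obtain
\[
\int q\,|\mL N|\,d\xi\le C\eta/\e+Ce^{-1/(8\e)}.
\]
Next, $\int\log(\nu/N)\nx\nu\,d\xi=-\theta^{-1}\int w\nu\,d\xi=0$. So $\ell$ may be replaced by $\log(1+f/\nu)\le\sqrt{f/\nu}$ in the integral $\int\ell\,\nx\nu\,d\xi$. Together with \eqref{lq}, this gives
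\[
\theta\Big|\int\ell\,\nx\nu\,d\xi\Big|\le C\sqrt\theta\,\min\{\sqrt\eta,\sqrt{\rho^\e}\}.
\]
If $\rho^\e\ge\bar\rho/2$, then $|a|\le C\sqrt{\theta\eta}$ by \eqref{mom2}. Otherwise $\eta\ge c$, and $\sqrt{\rho^\e}\,|a|\le C\sqrt\theta\,\eta$. In both cases, \eqref{flux} yields $\Gamma\le C\theta\eta$.

Lemma \ref{layer} and Remark \ref{resid} now give
\[
\dot\mG\le\frac{C_1}\e\mG+C_n\e^{n-6},
\]
with $C_1$ independent of $n$. Hence $\mG\le C_n\e^{n-6-C_1}$ for $\tau\le\log(1/\e)$. We fix an integer $n\ge C_1+10$, so that $\mG\le C\e^4$.

\medskip\noindent$\bullet$ (Step C: Conclusion) We return to the reference $(\rho,u,v)$. Lemma \ref{mom} and the last bound in \eqref{picard} give
\[
\mE_0^\e\le C\e^2,\qquad\mK^\e+\df\le C(\e^2+e^{-2\tau})\qquad(\tau\le\log(1/\e)).
\]
At the end of this interval, $\mK^\e+\df\le C\e^2$. For later times we use \eqref{cold} and $\mE^\e_0\le\mK^\e$.

Finally, let $\sigma\to0$ with $\e$ fixed, and suppose that $(f^\e,v^\e,E^\e)$ converges weakly. The second moments are bounded, so $\rho^\e$ and $\rho^\e u^\e$ converge weakly too. Both $\mE^\e_0$ and $\mK^\e$ are convex and lower semicontinuous, so the bounds pass to the limit. \qed

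\begin{remark}\label{sharp0}
Let $Z_0:=\rho_0^{-1}\nabla\cdot\int(\xi-u_0)\otimes(\xi-u_0)f_0\,d\xi$. For $\e\le t\le2\e$, \eqref{resc} and \eqref{picard} give
\[
\bar u-u=-\tfrac12\he(1-e^{-2\tau})Z_0+O(\e^2).
\]
On this interval $\int\rho^\e|u^\e-\bar u|^2dx\le C\e^4$, and $\rho^\e\to\rho_0$ in $H^{-1}$. Hence $\mE^\e_0\ge c\,\e^2$ there for small $\e$, unless $Z_0\equiv0$.
\end{remark}

\appendix

\section{Proof of the chain rule}\label{AA}

We prove Lemma \ref{chain} on a compact time interval, with $\e$ fixed. Definition \ref{weak} gives
\[
\sqrt f\,a,\quad\sqrt f\,b,\quad\sqrt f\,J,\quad\nx\sqrt f\in L^2_{t,x,\xi},\qquad\rho^\e\tE\in L^1_{t,x}.
\]
Since $f$ is bounded, $\nx f\in L^2$, and $\mathcal A:=f(K-J/\he)$ is square integrable locally in $\xi$. The equation reads $\mD f=-\nx\cdot\mathcal A$. For type (A3), the lemma is either trivial or the continuity equation.

\medskip\noindent$\bullet$ (Type (A1)) Let $f_j$ and $\mathcal A_j$ be the mollifications of $f$ and $\mathcal A$ at scale $j^{-1}$ in $x$ and $j^{-2}$ in $\xi$. Then $\mD f_j=-\nx\cdot\mathcal A_j+e_j$, and $f_j(0)$ is the mollification of $f_0^\e$.

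The commutator with $\xi\cdot\nabla_x$ is $O(j^{-1}\|f\|_{L^\infty})$. The commutator with $F\cdot\nx$ tends to zero in $L^2$, since $F$ is bounded and $\nx f\in L^2$. Thus $e_j\to0$ in $L^2_{\rm loc}$. We apply the ordinary chain rule to $\Phi_1(f_j)$, integrate, and integrate by parts in $\xi$. Along a subsequence, $f_j\to f$ boundedly a.e., while $\nx f_j\to\nx f$ and $\mathcal A_j\to\mathcal A$ in $L^2_{\rm loc}$. This allows us to pass to the limit.

\medskip\noindent$\bullet$ (Type (A2)) Put $\mu:=f+\nu$ and $\chi_R:=\chi(\xi/R)$. Since $\mu$ is bounded and $\mu\ge f$,
\begin{equation}\label{logs}
\nx\sqrt\mu\in L^2,\qquad f|\log\mu|^j\le C\big(\langle\xi\rangle^jf+e^{-|\xi|/2}\big)\quad(j=1,2).
\end{equation}
Apply the previous case to $\chi_R\,(r+\nu+\varsigma)\log(r+\nu+\varsigma)$ and let $\varsigma\downarrow0$, by dominated convergence. The flux term becomes
\[
\iint\chi_R\,\mathcal A\cdot\nx\log\mu+\iint(1+\log\mu)\,\mathcal A\cdot\nx\chi_R.
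\]
Now let $R\to\infty$. The parts of $\mathcal A$ containing $a$, $b$ and $J$ converge by \eqref{logs} and the Cauchy--Schwarz inequality.

For the part containing $\tE$, the second integral is bounded by $C\iint_{|\xi|\ge R}|\tE|(f+e^{-|\xi|/2})$, whose time integral tends to zero. In the first integral we write $f\nx\log\mu=\nx\mu-\nu\nx\log\mu$. The term $\nx\mu$ gives $-\iint\mu\,\tE\cdot\nx\chi_R\to0$. The other term converges, because $\nu|\tE||\nx\log\mu|\le2\sqrt\nu\,|\tE||\nx\sqrt\mu|$ is integrable. The terms containing $\mD\Phi_1$ converge by the hypotheses on $\nu$. \qed

\section{Decay of strong solutions}\label{AB}

We prove Lemma \ref{decay}. The density is bounded above and below, and $\rho,u,v$ are bounded in $W^{1,\infty}$, in terms of $\Lambda$. The vector $m:=\frac12\int(\rho u+v)\,dx$ is conserved. Put $u_*:=u-m$ and
\[
\mathscr L:=\frac12\int\big(\rho|u_*|^2+|v-m|^2+|E|^2+2\sigma h(\rho)\big)dx,\qquad\mathscr D:=\|\nabla v\|^2+\int\rho|u-v|^2dx.
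\]
Then $\dot{\mathscr L}=-\mathscr D$. Let $v_{\rm av}:=\int v\,dx$. We have
\[
2(m-v_{\rm av})=\int\rho(u-v)\,dx+\int\rho(v-v_{\rm av})\,dx,
\]
so Poincar\'e's inequality gives $\|u_*\|^2+\|v-m\|^2\le C\mathscr D$.

Let $\mathscr I:=-\int\rho u_*\cdot E\,dx$, and let $\mathbb Q$ be the projection onto gradients. Since $(\pa_t+m\cdot\nabla)E=-\mathbb Q(\rho u_*)$,
\[
\dot{\mathscr I}=-\sigma\|\rho-1\|^2-\int\rho|E|^2dx+\int\big(\nabla\cdot(\rho u_*\otimes u_*)+\rho(u-v)\big)\cdot E\,dx+\|\mathbb Q(\rho u_*)\|^2.
\]
We have $|\nabla\cdot(\rho u_*\otimes u_*)|\le C|u_*|$ and $h(\rho)\le(\rho-1)^2$. Therefore $\dot{\mathscr I}\le-c\mathscr L+C\mathscr D$, and also $|\mathscr I|\le C\mathscr L$. For a small constant $c_1$, the function $\mathscr L+c_1\mathscr I$ is comparable to $\mathscr L$ and decays exponentially.

Thus $u-m$ and $v-m$ decay exponentially in $L^2$, and $\rho-1$ decays exponentially in $H^{-1}$. Fix $s'\in(d/2+1,s)$. Interpolation with the $H^s$ bound gives exponential decay of $(\rho-1,u-m,v-m)$ in $H^{s'}$, and $H^{s'}\subset W^{1,\infty}\cap H^2$. The bound on $\pa_t\nabla u$ follows from the equation for $u$. \qed

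\end{document}
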